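\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
 {-3.5ex \@plus -1ex \@minus -.2ex}{2.3ex \@plus.2ex}%
 {\centering\normalfont\large\bfseries}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rk}{\begin{remark}\rm}{\end{remark}}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb R}
\newcommand{\ent}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\hf}{\widehat\varphi}
\newcommand{\un}{\mathbf 1}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$\medskip}

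\begin{document}

\title{A spectral proof of Haagerup's reduction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Haagerup's reduction theorem, by which a
$\s$-finite von Neumann algebra embeds with expectation in the closure
of an increasing union of finite ones. The main tool is a formula for
the $n$-th conditional expectation: on the GNS space it is the
indicator function of an interval, evaluated at an explicit selfadjoint
operator. Monotonicity and density then become statements about
intervals of the real line, and the error of the approximation can be
computed exactly. The approximation of noncommutative $L_p$-spaces by
tracial ones follows.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Many arguments in noncommutative integration require a trace, and so do
not apply directly to algebras of type III. In a manuscript of 1978,
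Haagerup found a general way around this obstacle. His theorem was
published three decades later by Haagerup, Junge and Xu
\cite[Theorem~2.1]{HJX}. It has been used for maximal ergodic
inequalities \cite{JX-erg}, for subdiagonal algebras \cite{Xu}, and
more recently in quantum information theory \cite{FGR,HMT}.
Labuschagne and Xu \cite{LX} have extended it from states to weights,
with semifinite subalgebras in place of finite ones.

The theorem concerns a von Neumann algebra $\M$ with a normal faithful
state $\f$. Let $\R$ be the crossed product of $\M$ by the modular
action of the dyadic rationals, and let $\hf$ be the dual state. The
assertion is that $\R$ contains finite von Neumann subalgebras
$\R_1,\R_2,\dots$, each the range of a $\hf$-preserving conditional
expectation $\Phi_n$, such that
\begin{enumerate}[(i)]
\item $\R_n\subset\R_{n+1}$ for all $n$;
\item the union of the $\R_n$ is w*-dense in $\R$.
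\end{enumerate}
It is easy to define $\R_n$ and $\Phi_n$. One perturbs the modular
group by a bounded selfadjoint element $a_n$ so that it becomes
periodic, and averages over a period. The substance of the theorem lies
in (i) and (ii). In \cite{HJX}, (i) is obtained by showing that a
Radon--Nikod\'ym derivative belongs to the center of $\R_n$. Property
(ii) takes three further lemmas \cite[Lemmas~2.5--2.7]{HJX}. These
involve the density of analytic elements, an $L_2$-approximation of the
logarithm by trigonometric polynomials, and three successive
asymptotic commutation estimates. Accounts such as \cite{Xu,FGR,HMT}
quote the theorem and refer back for its proof, and we know of no other
approach to (i) and (ii).

\smallskip

Our purpose is to replace both arguments by one identity. Let $\xi$ be
the cyclic vector of $\hf$ and $\Delta$ its modular operator, and put
$\ell_n=2^{n+1}\pi$. We show that
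$$
\Phi_n(x)\xi=\un_{[0,\ell_n)}(a_n-\log\Delta)\,x\xi,\qquad x\in\R .
$$
The operators $a_n$ and $\log\Delta$ commute, so they can be treated as
real variables. Then (i) holds because $0\le a_{n+1}-a_n\le\ell_n$ and
$\ell_{n+1}=2\ell_n$. As for (ii), in a vector state coming from $\M$
the variable $a_n$ is uniform on $[0,\ell_n)$ and independent of
$\log\Delta$, and a fixed translation moves only a small fraction of a
long interval outside itself. No commutator has to be estimated, and
the result is an exact formula for the distance from $x\in\M$ to
$\Phi_n(x)$.

The construction of $a_n$, $\R_n$ and $\Phi_n$ is Haagerup's, and we
keep it, since applications often depend on its precise form. Two
elementary observations also come from \cite[Lemmas~2.2 and~2.4]{HJX}:
the uniform distribution of $a_n$ with respect to $\hf$, and the
comparison of $a_{n+1}$ with $a_n$. Representing a conditional
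expectation by a projection on the GNS space is classical
\cite{Tak-cond}, and our computation with intervals is the familiar one
for a randomly shifted grid. What we have not found in the literature
is the identity above, the proof based on it, and the error formula.

\smallskip

Section~1 lists the standard facts that we use. Section~2 contains the
complete proof of the reduction theorem. In section~3 we deduce the
approximation theorem for noncommutative $L_p$-spaces. No result of
\cite{HJX} is assumed.

\section{Preliminaries}

Throughout, $\M$ is a $\s$-finite von Neumann algebra, $\f$ is a normal
faithful state on $\M$, and $G=\bigcup_{n\ge1}2^{-n}\ent$ carries the
discrete topology. Everything in this section can be found in
\cite[Chapters~VIII and~X]{Tak}.

\subsection{Crossed products}

The algebra $\R=\M\rtimes_{\s^\f}G$ is generated by a copy of $\M$ and
a unitary representation $\lambda$ of $G$ such that
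$\lambda(g)x\lambda(g)^*=\s^\f_g(x)$ for $x\in\M$. The products
$\lambda(g)x$ span a w*-dense subspace of $\R$. There is a normal
faithful conditional expectation $\Phi:\R\to\M$ which vanishes on
$\lambda(g)$ for $g\ne0$. The dual state $\hf=\f\circ\Phi$ is normal
and faithful, and
\begin{equation}\label{dual}
\hf\big(y\lambda(g)x\big)=\delta_{g,0}\,\f(yx),
\qquad x,y\in\M,\ g\in G.
\end{equation}
We abbreviate $\s^{\hf}$ to $\s$. This group restricts to $\s^\f$ on
$\M$ and fixes every $\lambda(g)$. Checking on generators, we get
\begin{equation}\label{inner}
\s_g(x)=\lambda(g)x\lambda(g)^*,\qquad x\in\R,\ g\in G.
\end{equation}

\subsection{The modular operator}

We let $\R$ act on the GNS space $H$ of $\hf$, with cyclic and
separating vector $\xi$, and write $\|x\|_{\hf}=\|x\xi\|$. Let $\Delta$
be the modular operator and $h=\log\Delta$. Thus
$$
\s_t(x)=e^{ith}xe^{-ith},\qquad \s_t(x)\xi=e^{ith}x\xi,
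\qquad x\in\R,\ t\in\real .
$$
The unitaries $\lambda(g)$ and $e^{ith}$ all commute, so each pair
$(\lambda(g),h)$ has a joint Borel functional calculus. For $x\in\M$ we
denote by $\mu_x$ the spectral measure of $h$ at $x\xi$. It is the
finite measure on $\real$ with Fourier transform
$t\mapsto\f(x^*\s^\f_t(x))$.

The KMS condition will be used in the following form. If $x\in\R$ and
$t\mapsto\s_t(x)$ extends to an entire function, then
\begin{equation}\label{kms}
\hf(xy)=\hf\big(y\,\s_{-i}(x)\big),\qquad y\in\R .
\end{equation}
In particular, $\hf(xy)=\hf(yx)$ when $x$ is fixed by $\s$.

\section{The reduction theorem}

The following is \cite[Theorem~2.1]{HJX}, supplemented by the
convergence statement of \cite[Lemma~2.7]{HJX} and by the error
formula \eqref{error}. Recall that $\ell_n=2^{n+1}\pi$.

\begin{thm}\label{main}
The algebra $\R$ contains an increasing sequence $(\R_n)_{n\ge1}$ of
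von Neumann subalgebras such that
\begin{enumerate}[\rm(i)]
\item every $\R_n$ has a normal faithful finite trace, and hence is
finite;
\item $\bigcup_n\R_n$ is w*-dense in $\R$;
\item every $\R_n$ is the range of a normal faithful conditional
expectation $\Phi_n$ on $\R$ with
$$
\hf\circ\Phi_n=\hf\quad\text{and}\quad
\s_t\circ\Phi_n=\Phi_n\circ\s_t,\qquad t\in\real .
$$
\end{enumerate}
Moreover, $\Phi_n(x)\to x$ $\s$-strongly for all $x\in\R$, and
\begin{equation}\label{error}
\|x-\Phi_n(x)\|_{\hf}^2
=\int_\real\min\Big(1,\frac{|s|}{\ell_n}\Big)\,d\mu_x(s),
\qquad x\in\M .
\end{equation}
\end{thm}

We begin with Haagerup's construction. Let $\Arg:\T\to[0,2\pi)$ be the
argument function on the unit circle. For $x\in\R$ and $t\in\real$ put
$$
a_n=2^n\Arg\lambda(2^{-n}),\qquad
\alpha^n_t(x)=e^{-ita_n}\s_t(x)e^{ita_n},\qquad
\Phi_n(x)=2^n\int_0^{2^{-n}}\alpha^n_t(x)\,dt .
$$
Let $\R_n$ be the algebra of elements fixed by all $\alpha^n_t$,
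$t\in\real$.

\begin{lem}\label{construction}
Assertions {\rm(i)} and {\rm(iii)} hold for these $\R_n$ and $\Phi_n$.
\end{lem}

\pf Since $\s$ fixes $a_n$, the $\alpha^n_t$ form a continuous group of
automorphisms which commutes with $\s$ and, by \eqref{kms}, preserves
$\hf$. As $e^{i2^{-n}a_n}=\lambda(2^{-n})$, formula \eqref{inner} shows
that this group has period $2^{-n}$. So $\Phi_n$ is the mean of an
action of the circle, and is therefore a normal conditional expectation
onto $\R_n$. It commutes with $\s$ and preserves $\hf$; in particular
it is faithful.

The functional
$\tau_n(x)=\hf(e^{-a_n}x)=\hf(e^{-a_n/2}xe^{-a_n/2})$ is normal,
positive and faithful. If $x\in\R_n$, then
$\s_t(e^{-a_n}x)=e^{ita_n}e^{-a_n}xe^{-ita_n}$. This is an entire
function of $t$ whose value at $-i$ is $xe^{-a_n}$. By \eqref{kms},
$$
\tau_n(xy)=\hf(yxe^{-a_n})=\tau_n(yx),\qquad x,y\in\R_n .
$$
Thus $\tau_n$ is a trace on $\R_n$. \cqd

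The next lemma is the key step. Define a projection on $H$ by
$$
P_n=\un_{[0,\ell_n)}(a_n-h).
$$

\begin{lem}\label{formula}
$\Phi_n(x)\xi=P_nx\xi$ for every $x\in\R$.
\end{lem}

\pf Write $g=2^{-n}$, $d=a_n-h$ and $V=e^{igd}=\lambda(g)e^{-igh}$. By
\eqref{inner}, the unitary $V$ acts as right multiplication by
$\lambda(g)$:
$$
Vy\xi=\lambda(g)\s_{-g}(y)\xi=y\lambda(g)\xi,\qquad y\in\R .
$$
Hence
\begin{equation}\label{right}
f(V)\,y\xi=y\,f(\lambda(g))\,\xi
\end{equation}
for trigonometric polynomials $f$. Both sides are continuous under
bounded pointwise limits of sequences of functions, so \eqref{right}
holds for every bounded Borel function $f$ on $\T$.

Take $f(z)=\exp(it\,2^n\Arg z)$, so that $f(\lambda(g))=e^{ita_n}$. For
real $s$, the number $2^n\Arg e^{igs}$ is the remainder
$s-\ell_n\lfloor s/\ell_n\rfloor$ of $s$ modulo $\ell_n$. Therefore
$f(V)=e^{-it\ell_n\lfloor d/\ell_n\rfloor}e^{itd}$. Now take
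$y=e^{-ita_n}\s_t(x)$, for which $y\xi=e^{-itd}x\xi$. Then
\eqref{right} reads
$$
\alpha^n_t(x)\xi=e^{-it\ell_n\lfloor d/\ell_n\rfloor}\,x\xi .
$$
For $k\in\ent$, the mean of $e^{-it\ell_nk}$ over $0\le t\le2^{-n}$ is
$\delta_{k,0}$. So averaging in $t$ leaves the spectral projection of
$d$ on which $\lfloor d/\ell_n\rfloor=0$, and this is $P_n$. \cqd

\begin{lem}\label{intervals}
The projections $P_n$ increase strongly to $1$. For $x\in\M$, the
quantity $\|(1-P_n)x\xi\|^2$ is the integral in \eqref{error}.
\end{lem}

\pf We have $\lambda(2^{-n})=\lambda(2^{-n-1})^2$, and
$2\Arg z-\Arg z^2\in\{0,2\pi\}$ for $z\in\T$. Thus
$0\le a_{n+1}-a_n\le\ell_n$. In the joint functional calculus of
$\lambda(2^{-n-1})$ and $h$ it follows that
$$
0\le a_n-h<\ell_n\quad\Longrightarrow\quad
0\le a_{n+1}-h<2\ell_n=\ell_{n+1}.
$$
That is, $P_n\le P_{n+1}$.

Let $x\in\M$. By \eqref{dual}, for $k\in\ent$ and $t\in\real$,
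$$
\big\langle\lambda(2^{-n})^ke^{ith}x\xi,\,x\xi\big\rangle
=\hf\big(x^*\lambda(k2^{-n})\s^\f_t(x)\big)
=\delta_{k,0}\int_\real e^{its}\,d\mu_x(s).
$$
A finite measure on $\T\times\real$ is determined by its Fourier
transform. So the joint spectral measure of $(\lambda(2^{-n}),h)$ at
$x\xi$ is the product of normalized Haar measure and $\mu_x$.
Equivalently, that of $(a_n,h)$ is
\begin{equation}\label{product}
\ell_n^{-1}\,du\otimes d\mu_x(s)\quad\text{on }\ [0,\ell_n)\times\real .
\end{equation}
For fixed $s$, the set of $u\in[0,\ell_n)$ with $u-s\notin[0,\ell_n)$
has length $\min(\ell_n,|s|)$. This gives the stated value of
$\|(1-P_n)x\xi\|^2$, which tends to $0$ by dominated convergence.
Since $P_n$ commutes with $\lambda(g)$, we obtain
$P_n\lambda(g)x\xi\to\lambda(g)x\xi$ for all $g\in G$ and $x\in\M$.
These vectors span a dense subspace of $H$, so $P_n\to1$ strongly. \cqd

\noindent{\it Proof of Theorem \ref{main}.} Assertions (i) and (iii)
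are Lemma~\ref{construction}. Since $\xi$ is separating,
Lemma~\ref{formula} shows that
$\R_n=\{x\in\R:P_nx\xi=x\xi\}$. By Lemma~\ref{intervals} these algebras
increase, formula \eqref{error} holds, and $\Phi_n(x)\xi\to x\xi$ for
all $x\in\R$. The sequence $(\Phi_n(x))_n$ is bounded and $\xi$ is
cyclic for $\R'$, so $\Phi_n(x)\to x$ $\s$-strongly. This implies (ii).
\cqd

\begin{rk}
By the theorem of Pedersen and Takesaki \cite{PT}, $\alpha^n$ is the
modular group of the functional $\hf(e^{-a_n}\,\cdot\,)$ on $\R$, and
so $\R_n$ is its centralizer. Our $\R_n$, $\Phi_n$ and $\tau_n$ are
thus exactly those of \cite{HJX}, and the applications in
\cite[sections~4, 6 and~7]{HJX} need no change.
\end{rk}

\begin{rk}
Formula \eqref{product} also yields a rate of convergence which is
uniform on the unit ball of $\M$, provided the error is measured in the
symmetric $L_2$-norm. Indeed, $|s|e^{s/2}\le1+e^s$ and
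$\int e^s\,d\mu_x(s)=\|\Delta^{1/2}x\xi\|^2=\f(xx^*)$. Hence for
$x\in\M$,
$$
\big\|\Delta^{1/4}(x-\Phi_n(x))\xi\big\|^2
=\int_\real e^{s/2}\min\Big(1,\frac{|s|}{\ell_n}\Big)\,d\mu_x(s)
\le\frac{\f(x^*x)+\f(xx^*)}{\ell_n}\le\frac{\|x\|^2}{2^n\pi}\,.
$$
\end{rk}

\section{Applications to noncommutative $L_p$-spaces}

For completeness we derive the $L_p$ form of the theorem,
\cite[Theorem~3.1]{HJX}. Write $L_p(\R)$ for the Haagerup $L_p$-space
of $(\R,\hf)$. We use the following standard facts; see
\cite[Chapter~II]{Terp} for (a) and (b), and \cite[section~2]{JX} for
(c).
\begin{enumerate}[(a)]
\item H\"older's inequality holds for all exponents in $(0,\infty]$.
For $1\le p<\infty$, the pairing $\tr(xz)$ identifies $L_{p'}(\R)$ with
the dual of $L_p(\R)$, where $p'$ is the conjugate index. In
particular $L_1(\R)=\R_*$. The density $D\in L_1(\R)$ of $\hf$ is a
positive injective operator.
\item Up to isometry, the Haagerup spaces do not depend on the state.
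For an algebra with a normal faithful finite trace they are isometric
to the tracial $L_p$-spaces.
\item Let $\N\subset\R$ be the range of a normal $\hf$-preserving
conditional expectation. Then $L_p(\N)=L_p(\N,\hf|_\N)$ is naturally an
isometric subspace of $L_p(\R)$. It contains $\N D^{1/p}$, and it is
$1$-complemented if $p\ge1$. These identifications respect products and
inclusions between such subalgebras.
\end{enumerate}

\begin{thm}
Let $0<p<\infty$ and $X_p=L_p(\R)$. There are isometric embeddings
$J_n:L_p(\R_n,\tau_n)\to X_p$ of the tracial $L_p$-spaces such that
\begin{enumerate}[\rm(i)]
\item the ranges of the $J_n$ increase with $n$;
\item their union is dense in $X_p$;
\item $X_p$ contains an isometric copy $Y_p$ of $L_p(\M)$;
\item if $p\ge1$, then $Y_p$ and the range of each $J_n$ are
$1$-complemented in $X_p$.
\end{enumerate}
\end{thm}

\pf By (b) there is an isometry $J_n$ from $L_p(\R_n,\tau_n)$ onto
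$L_p(\R_n)$. Applying (c) to $\Phi_n$ and $\Phi$ gives (i), (iii) and
(iv).

To prove (ii), suppose first that $p\ge1$, and let $z\in L_{p'}(\R)$
annihilate every $L_p(\R_n)$. Then $\tr(xD^{1/p}z)=0$ for all
$x\in\bigcup_n\R_n$. By Theorem~\ref{main}\,(ii), the element
$D^{1/p}z$ of $L_1(\R)$ is zero. Hence $z=0$, and (ii) follows from the
Hahn--Banach theorem.

By polar decomposition, every element of $L_p(\R)$ is a product of two
elements of $L_{2p}(\R)$. So H\"older's inequality and (c) show that
(ii) for $2p$ implies (ii) for $p$. Iterating, we reach every $p>0$.
\cqd

\end{document}
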